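\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Optimal bounds for unstable loci in flag varieties]{Optimal bounds for unstable loci in flag varieties\\ and\\ existence of movable chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hat G$ be a connected reductive subgroup of a semisimple complex group $G$, acting on $X=G/B$. Sepp\"anen and Tsanov showed that the line bundles with unstable locus of codimension at least $k$ form a polyhedral cone $C_k$, and asked when there is a GIT-chamber without unstable divisors. We answer this question for all embeddings. Let $\delta$ be the minimum of $\dim G/P_\xi-2\dim\hat G/\hat P_\xi$ over the nontrivial one-parameter subgroups $\xi$ of $\hat G$. Such a chamber exists if and only if $\delta\geq3$.

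For every $k$, the cone $C_k$ contains an ample class only if $\delta\geq2k-2$, and has nonempty interior only if $\delta\geq 2k-1$. Both conditions are sufficient for $k\leq2$, and neither is sufficient for any $k\geq3$. On the other hand, for all $k$, the inequality $\delta\geq2k-1$ holds if and only if $\hat G$ acts properly outside a subvariety of codimension at least $k$. For the diagonal embeddings of a simple group, the bounds on $C_k$ are all attained unless the type is $B_2$, $G_2$, $F_4$ or $E_8$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Given a reductive subgroup $\hat G$ of a semisimple complex group $G$, one would like to understand how the space of invariants $V_\lambda^{\hat G}$ depends on the irreducible $G$-module $V_\lambda$. The decomposition of tensor products is the case of a diagonal subgroup. By the Borel-Weil theorem these invariants are sections of line bundles on the flag variety $X=G/B$, so the problem belongs to Geometric Invariant Theory. The cone of line bundles admitting semistable points was described through Schubert calculus by Berenstein and Sjamaar, \cite{BS}, and their list of inequalities was reduced by Belkale and Kumar, \cite{BK}, and by Ressayre, \cite{Res}.

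Sepp\"anen and Tsanov, \cite{ST}, studied the inside of this cone. They proved that the line bundles whose unstable locus has codimension at least $k$ form a rational polyhedral cone $C_k$, which gives a finite chain $C_1\supset C_2\supset\cdots$. A GIT-chamber contained in $C_2$ is called movable. For semisimple $\hat G$, they showed that the quotient by such a chamber is a Mori dream space whose birational geometry records the whole variation of quotients of $X$. This led them to ask when movable chambers exist. They gave a sufficient condition, obtained from the anticanonical bundle, and an upper bound for the length of the chain.

The other published results known to us are sufficient conditions or concern particular subgroups. Principal $SL_2$-subgroups are treated in \cite{ST1}. Tsanov and Staneva, \cite{TS}, give conditions for $C_k$ to fill the Weyl chamber. Barban, Bianco and Sol\'a Conde, \cite{BBS}, use a quotient without unstable divisors for the maximal torus of a simple group not of type $A_1$ or $A_2$.

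In this article we show that one integer $\delta$, read off from the weights of $\hat G$ on the Lie algebra of $G$, decides the existence of movable chambers for every embedding. It also gives an optimal bound for the length of the chain. It is natural to hope that $\delta$ decides the existence of all the cones $C_k$. We show that this is false from $k=3$ on, and that it becomes true for all $k$ if stable loci are replaced by arbitrary open sets with a proper action.

The main difficulty is to show that a single one-parameter subgroup violating a dimension inequality forces a large unstable locus for every line bundle. The varieties attached to that subgroup need not have the expected dimension. We find a suitable one-parameter subgroup by a slice argument in the isotropy representation of $G/\hat G$, and carry the information to $X$ through the wonderful compactification of $G$.

Several tools come from earlier work. Raising subvarieties by minimal parabolic subgroups goes back to Richardson and Springer, \cite{RS}. The limits of parabolic subgroups in the wonderful compactification are known from Brion, \cite{Bri}; we prove the part we need. Our open sets with proper action are modelled on those of Bia\l ynicki-Birula and Sommese, \cite{BBSo}, for groups of rank one, and of Kapovich, Leeb and Porti, \cite{KLP}, for discrete groups. The passage from a quotient to a line bundle follows Mumford, \cite[Converse 1.13]{GIT}. The inequality $\delta\geq0$ is an unweighted analogue of the temperedness condition of Benoist and Kobayashi, \cite{BeKo}. The results are stated in the next section.

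\section{Setting and main results}

Throughout, $G$ is a simply connected semisimple complex group and $\hat G\neq1$ is a closed connected reductive subgroup. We fix maximal compact subgroups $\hat K\subset K$, Cartan subgroups $\hat T\subset T$ obtained by complexifying maximal tori of $\hat K$ and $K$, and a Borel subgroup $B\supset T$. Let $\Delta^+$ be the set of positive roots of $G$ and $\rho$ their half sum. Let $W$ be the Weyl group, with length function $l$ and longest element $w_0$. The weight lattice $\Lambda$ is the Picard group of $X=G/B$. For $\lambda$ in the set $\Lambda^+$ of dominant weights we have $H^0(X,\mc L_\lambda)=V_\lambda^*$, and the ample classes form the set $\Lambda^{++}$ of strictly dominant weights. The $T$-fixed points of $X$ are $x_w=wB$, $w\in W$.

Let $\hat\Gamma$ be the lattice of one-parameter subgroups (OPS) of $\hat T$. For $\xi\in\hat\Gamma$, let $P_\xi=L_\xi R_\xi$ be the parabolic subgroup of $G$ with the roots $\beta$ such that $\beta(\xi)\geq0$, with its Levi decomposition. Put $\hat P_\xi=P_\xi\cap\hat G$, $r_\xi=\dim G/P_\xi$ and $\hat r_\xi=\dim\hat G/\hat P_\xi$. By a \emph{pair} $(\xi,w)$ we always mean $\xi\in\hat\Gamma\setminus\{0\}$ and $w\in W$. We set
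$$
c(\xi,w)=\codim_X\hat GP_\xi x_w .
$$
For $\lambda\in\Lambda^{++}$, the Hilbert-Mumford criterion describes the unstable and the stable locus as follows, cf. \cite{BS}, \cite{ST}:
\begin{equation}\label{HM}
X^{us}(\lambda)=\bigcup_{w\lambda(\xi)>0}\hat GP_\xi x_w ,\qquad X\setminus X^{s}(\lambda)=\bigcup_{w\lambda(\xi)\geq0}\hat GP_\xi x_w .
\end{equation}
Both unions run over pairs. The cone of classes with unstable locus of codimension at least $k$ is therefore
$$
C_k=\{\lambda\in\Lambda_\R^+:\ w\lambda(\xi)\leq0\ \text{ for all pairs with }c(\xi,w)<k\}.
$$
A \emph{movable chamber} is a full-dimensional GIT-class in $C_2$ for which all semistable points are stable.

The dimension formula and the inequalities of \cite[Theorems I and III]{ST} require one to know which of the sets $\hat GP_\xi x_w$ have the expected dimension. Our first result replaces this by Schubert calculus. Let $\mc B\subset\Lambda_\R$ be the cone of all $\mu$, dominant or not, satisfying the Berenstein-Sjamaar inequalities. These are the inequalities $v\mu(\xi)\leq0$ for the pairs $(\xi,v)$ such that the class of the Schubert variety $\ol{Bv^{-1}P_\xi/P_\xi}\subset G/P_\xi$ has nonzero restriction to $\hat G/\hat P_\xi$.

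\medskip
\noindent{\bf Theorem I:} {\it For $\lambda\in\Lambda^{++}$ and $k\geq1$ we have}
$$
\codim_XX^{us}(\lambda)=\min\{l(u):u\in W,\ u\lambda\notin\mc B\},\qquad C_k=\Lambda_\R^+\cap\bigcap_{l(u)<k}u^{-1}\mc B .
$$

We now ask how far the chain extends. For $k\geq1$ consider the conditions
\begin{align*}
(E_{2k-2})&\qquad C_k\text{ contains an ample class},\\
(E_{2k-1})&\qquad C_k\text{ has nonempty interior in }\Lambda_\R .
\end{align*}
Movable chambers exist exactly when $(E_3)$ holds. Define the \emph{defect} of the embedding by
$$
\delta=\min\{r_\xi-2\hat r_\xi:\ \xi\in\hat\Gamma\setminus\{0\}\}.
$$
The following is our main theorem.

\medskip
\noindent{\bf Theorem II:} {\it
\begin{enumerate}
\item[(i)] For every $j\geq0$, condition $(E_j)$ implies $\delta\geq j$. Thus, for every ample $\lambda$ admitting semistable points,
$$
\codim_XX^{us}(\lambda)\leq\lfloor\delta/2\rfloor+1 .
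$$
\item[(ii)] For $j=0,1,2,3$, condition $(E_j)$ is equivalent to $\delta\geq j$. In particular, movable chambers exist if and only if
$$
\dim G/P_\xi\geq2\dim\hat G/\hat P_\xi+3\quad\text{for all }\xi\in\hat\Gamma\setminus\{0\}.
$$
\item[(iii)] For every $j\geq4$ there is an embedding with $\hat G$ semisimple and $\delta=j$ for which $(E_j)$ fails. There are subtori with arbitrarily large $\delta$ for which $(E_4)$ fails.
\end{enumerate}}
\medskip

For comparison, the upper bound in \cite{ST} is $\min(r_\xi-\hat r_\xi)$. The sufficient condition given there for movable chambers is $r_\xi\geq(1+b_\xi/a_\xi)(\hat r_\xi+2)$ for the maximal $P_\xi$, where $a_\xi$ and $b_\xi$ are the least and the greatest positive values of roots on $\xi$. The case $j=0$ of our theorem rests on a result of Knop and Panyushev, recalled in Section \ref{SectConv}.

For the diagonal embedding of a semisimple group in $G=\hat G^{\times s}$, $s\geq2$, we have $\delta=(s-2)m$, where $m$ is the least positive dimension of a flag variety of $\hat G$. Hence Theorem II gives the following.

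\medskip
\noindent{\bf Corollary:} {\it The diagonal embedding $\hat G\subset\hat G^{\times s}$ of a semisimple group admits movable chambers exactly in these cases: $s\geq5$; $s=4$ and $\hat G$ has no factor of type $A_1$; $s=3$ and $\hat G$ has no factor of type $A_1$ or $A_2$. A three-dimensional simple subgroup of $G$ with coroot $\xi$ admits movable chambers if and only if $\dim G/P_\xi\geq5$.}
\medskip

The action of $\hat G$ on a stable locus is proper, so $(E_{2k-1})$ provides a proper action outside a subvariety of codimension at least $k$. For this weaker property the numerical criterion holds in the whole range.

\medskip
\noindent{\bf Theorem III:} {\it Let $k\geq1$. There exists a $\hat G$-stable Zariski open subset $U\subset X$, with $\codim_X(X\setminus U)\geq k$, on which $\hat G$ acts properly, if and only if $\delta\geq2k-1$.}
\medskip

Finally, we determine the diagonal embeddings for which the converse of Theorem II(i) holds without restriction. They show that the bound is optimal for every $j$.

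\medskip
\noindent{\bf Theorem IV:} {\it Let $\hat G$ be simple and diagonally embedded in $G=\hat G^{\times s}$, $s\geq2$.
\begin{enumerate}
\item[(i)] If $\hat G$ is not of type $B_2=C_2$, $G_2$, $F_4$ or $E_8$, then $(E_j)$ holds if and only if $j\leq(s-2)m$. In particular, the largest codimension of the unstable locus of an ample line bundle is $\lfloor(s-2)m/2\rfloor+1$.
\item[(ii)] For each of the four excluded types, $(E_\delta)$ fails when $s=6$.
\end{enumerate}}
\medskip

In type $A$ the lower bound in (i) was already computed in \cite{ST}. For a general embedding, Theorem II shows that the length of the chain is not a function of $\delta$. We do not know whether it must tend to infinity with $\delta$ when $\hat G$ is semisimple.

\section{Saturated parabolic orbits and their codimension}

Let $S(\xi,w)$ denote the closure of $\hat GP_\xi x_w$. It is irreducible, and equals $\hat G\,\ol{P_\xi x_w}$ because $\hat G/\hat P_\xi$ is complete. It depends only on $P_\xi$ and $w$, so there are finitely many such varieties. Computing tangent spaces at $x_w$ gives
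\begin{equation}\label{codimP}
\codim_XP_\xi x_w=\#\{\beta\in w\Delta^+:\beta(\xi)>0\}.
\end{equation}
The codimensions of $P_\xi x_w$ and $P_{-\xi}x_w$ thus add up to $r_\xi$. Since $\hat P_\xi$ preserves $P_\xi x_w$, saturation by $\hat G$ raises the dimension by at most $\hat r_\xi$. Hence
\begin{equation}\label{easy}
c(\xi,w)+c(-\xi,w)\geq r_\xi-2\hat r_\xi\geq\delta .
\end{equation}

\subsection{The interior of $C_k$ and duality}

The root hyperplanes of $G$ cut $\hat\Gamma_\R$ into a fan of pointed rational cones. Let $\Xi$ be the set of primitive generators of its rays. Each $\xi\neq0$ is a positive combination of elements $\xi_i\in\Xi$ with $P_\xi\subset P_{\xi_i}$, and then $c(\xi_i,w)\leq c(\xi,w)$. So it suffices to take $\xi\in\Xi$ in the definition of $C_k$, and
\begin{equation}\label{Int}
{\rm Int}\,C_k=\{\lambda\in\Lambda_\R^{++}:\ w\lambda(\xi)<0\ \text{ for all pairs with }c(\xi,w)<k\}.
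\end{equation}
Here too it suffices to take $\xi\in\Xi$. If $w\lambda(\xi)\neq0$ for all $\xi\in\Xi$ and $w\in W$, the same decomposition shows that the two unions in \eqref{HM} coincide and are constant near $\lambda$. This explains why $(E_3)$ is equivalent to the existence of movable chambers, as stated in \cite[Theorem III]{ST}.

\begin{lemma}\label{dual}
We have $c(-\xi,ww_0)=c(\xi,w)$. Hence $C_k$ is stable under $\lambda\mapsto\lambda^*=-w_0\lambda$.
\end{lemma}

\begin{proof}
Complex conjugation of $G$ with respect to $K$ preserves $\hat G$, sends $P_\xi$ to $P_{-\xi}$, and sends $B$ to $w_0Bw_0^{-1}$. Choosing representatives of $W$ in $K$, we see that it maps $\hat GP_\xi wB$ onto $\hat GP_{-\xi}ww_0Bw_0^{-1}$. So these sets have the same dimension. For the second statement, note that $w\lambda^*(\xi)=ww_0\lambda(-\xi)$.
\end{proof}

\subsection{Simple reflections}

For a simple root $\alpha$, let $\pi_\alpha$ be the $\mP^1$-fibration of $X$ over the quotient of $G$ by the corresponding minimal parabolic subgroup.

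\begin{lemma}\label{moves}
Let $(\xi,w)$ be a pair.
\begin{enumerate}
\item[(i)] $|c(\xi,w)-c(\xi,ws_\alpha)|\leq1$ for every simple root $\alpha$.
\item[(ii)] If $c(\xi,w)>0$, then $c(\xi,ws_\alpha)=c(\xi,w)-1$ for some simple root $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre of $\pi_\alpha$ through $x_w$ consists of $x_w$ and the orbit of $x_{ws_\alpha}$ under the root subgroup of $w\alpha$. If $w\alpha(\xi)\geq0$, this subgroup lies in $P_\xi$, and therefore
$$
S(\xi,ws_\alpha)=\pi_\alpha^{-1}\pi_\alpha(S(\xi,w)).
$$
If $w\alpha(\xi)\leq0$, the same holds with $w$ and $ws_\alpha$ exchanged. This proves (i).

The minimal parabolic subgroups generate $G$. So if $S(\xi,w)\neq X$, there is an $\alpha$ for which $S(\xi,w)$ is not a union of fibres of $\pi_\alpha$. For this $\alpha$ we are in the first case, and the dimension increases by one.
\end{proof}

\begin{proof}[Proof of Theorem I]
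A point $gB$ lies in $\hat GP_\xi x_v$ if and only if $\hat G/\hat P_\xi$ meets $gBv^{-1}P_\xi/P_\xi$. By Kleiman's transversality theorem, \cite{Kl}, this holds for general $g$ if and only if the Schubert class restricts nontrivially to $\hat G/\hat P_\xi$. Thus $\mc B$ is defined by the pairs with $c(\xi,v)=0$. Lemma \ref{moves} gives
\begin{equation}\label{dist}
c(\xi,w)=\min\{l(u):\ w=vu,\ c(\xi,v)=0\}.
\end{equation}
For $w=vu$ we have $w\lambda(\xi)=v(u\lambda)(\xi)$. Both formulae now follow from \eqref{HM} and the definition of $C_k$.
\end{proof}

\section{The defect and the upper bound}

The aim of this section is to show that, for $\delta\geq0$, the bound \eqref{easy} is attained.

\subsection{Orthogonal representations}

Let $V$ be the complexification of a real representation $V_\R$ of $\hat K$. For a nontrivial OPS $\xi$ of $\hat G$, write $V^\xi$, $V_{\xi<0}$, $V_{\xi\geq0}$ for the sums of the weight spaces on which $\xi$ is zero, negative, nonnegative. Put
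$$
\delta_V(\xi)=\dim V_{\xi<0}-\dim\hat{\mk g}_{\xi<0},\qquad\delta_V=\min_{\xi\neq0}\delta_V(\xi).
$$
The orthogonal complement $\mk m$ of $\hat{\mk g}$ in $\mk g$ is such a module, and $\delta_{\mk m}=\delta$.

\begin{prop}\label{orth}
\begin{enumerate}
\item[(i)] There is $\xi\in\hat\Gamma\setminus\{0\}$ with $\codim_V\hat GV_{\xi\geq0}\leq\max(\delta_V,0)$.
\item[(ii)] We have $\delta_V\geq0$ if and only if the stabilizer of a general point of $V$ has abelian Lie algebra.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in V_\R$, let $H$ be the complexification of the identity component of $\hat K_v$. Let $N_\R$ be the orthogonal complement of $\hat{\mk k}v$ in $V_\R$, for an invariant scalar product, and $N$ its complexification. Then $V\cong\hat{\mk g}/\mk h\oplus N$ as $H$-modules. For every nontrivial OPS $\eta$ of $H$ we get
\begin{equation}\label{slice}
\delta_V(\eta)=\dim N_{\eta<0}-\dim\mk h_{\eta<0}.
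\end{equation}
By the slice theorem for compact groups, a point $v+u$ with $u\in N_\R$ small has stabilizer $(\hat K_v)_u$, and the orbits of these points fill a neighbourhood of $v$ in $V_\R$.

Choose $\xi\in\hat\Gamma\setminus\{0\}$ with $\delta_V(\xi)=\delta_V$. Among the points of $V_\R\cap V^\xi$, choose $v$ with stabilizer of least dimension. Then $\xi$ is an OPS of $H$, and minimality gives $N^\xi=N^H$. Write $N=N^H\oplus N'$, so that $(N')^\xi=0$.

Fix a maximal torus of $H$ containing $\xi$. The weights of $N'$ are nonzero and come in opposite pairs. Let $\dim N'=2n$, and let $2p$ be the number of roots of $H$. For a nontrivial OPS $\eta$ of this torus, \eqref{slice} reads
\begin{equation}\label{count}
2\delta_V(\eta)=2(n-p)-\dim(N')^\eta+\#\{\text{roots of $H$ vanishing on }\eta\}.
\end{equation}
This gives $\delta_V(\xi)\geq n-p$, while $\delta_V(\eta)=n-p$ for general $\eta$. Hence $\delta_V=n-p$.

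\emph{Suppose $n\leq p$.} The stabilizer in $\hat K_v$ of any point of $N_\R$ has dimension at least
\begin{equation}\label{stab}
\dim H-2n=\rk H+2(p-n)>0 .
\end{equation}
So every point of $V_\R$ near $v$ is fixed by a circle in $\hat K$. These points are Zariski dense in $V$, and they lie in the finite union of the sets $\hat GV^\eta$, $\eta\in\hat\Gamma\setminus\{0\}$. One of these sets is therefore dense, which proves (i) in this case.

\emph{Suppose $n>p$.} Then some line in the real span of the characters contains more weights of $N'$, counted with multiplicity, than roots of $H$. If $\rk H\geq2$, take a general nonzero $\eta$ annihilating this line. By \eqref{count} we have $\delta_V(\eta)<n-p$, a contradiction. So $\rk H=1$ and $p\leq1$.

The subspace $N_{\xi\geq0}$ has codimension $n$ in $N$. If $p=1$, it is not $H$-stable, because its weights are not symmetric about zero. In both cases the closed irreducible cone $HN_{\xi\geq0}$ has codimension at most $n-p$ in $N$. Let $\mk c$ be a complement to $\mk h$ in $\hat{\mk g}$. The map
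$$
\mk c\times N\to V,\qquad(y,u)\mapsto\exp(y)(v+u),
$$
is a local biholomorphism at the origin. It sends $\mk c\times HN_{\xi\geq0}$ into $\hat GV_{\xi\geq0}$, since $H$ fixes $v$. This completes the proof of (i).

For (ii), recall that $V_\R$ is Zariski dense in $V$ and that $\hat{\mk g}_u=\hat{\mk k}_u\otimes\C$ for $u\in V_\R$. If $\delta_V<0$, then $n<p$. By \eqref{stab}, the stabilizers of the real points near $v$ have dimension greater than their rank, so their Lie algebras are not abelian. Conversely, take for $v$ a point of a principal orbit in $V_\R$, so that $H$ acts trivially on $N$. If $\mk h$ is not abelian, \eqref{slice} gives $\delta_V(\eta)<0$ for a noncentral OPS $\eta$ of $H$.
\end{proof}

\subsection{From double cosets to the flag variety}

\begin{prop}\label{wonder}
For every $\xi\in\hat\Gamma\setminus\{0\}$ there is $w\in W$ with
$$
c(\xi,w)+c(-\xi,w)\leq\codim_G\hat GP_\xi\hat G\leq\codim_{\mk m}\hat G\mk m_{\xi\geq0}.
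$$
\end{prop}

\begin{proof}
The map $\mk m\times\hat G\to G$, $(y,g)\mapsto\exp(y)g$, is a local biholomorphism at $(0,1)$. It sends $(\hat G\mk m_{\xi\geq0})\times\hat G$ into $\hat GP_\xi\hat G$. Since $\hat G\mk m_{\xi\geq0}$ is an irreducible closed cone, the second inequality follows.

Let $\ol G$ be the closure of the image of $G$ in $\mP({\rm End}\,V_\rho)$. By De Concini and Procesi, \cite{DP}, it is smooth. Its closed $G\times G$-orbit is
$$
O=\{[v\otimes\varphi]:\ [v]\in X\subset\mP(V_\rho),\ [\varphi]\in X\subset\mP(V_\rho^*)\}\cong X\times X .
$$
Let $\ol P\subset\ol G$ be the closure of the image of $P_\xi$. We claim that
\begin{equation}\label{limitP}
\ol P\cap O\subset\bigcup_{w\in W}\ol{P_\xi x_w}\times P_\xi x_{ww_0}.
\end{equation}
Let $[v\otimes\varphi]$ be the limit of a sequence $p_n\in P_\xi$, and write $[\varphi]=px_{ww_0}$ with $p\in P_\xi$. In $\mP(V_\rho^*)$ the point $x_{ww_0}$ is the line of weight $-w\rho$. Hence $\varphi$ does not vanish on the line $px_w\in\mP(V_\rho)$. It follows that $p_npx_w\to[v]$, and so $[v]\in\ol{P_\xi x_w}$. This proves \eqref{limitP}.

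The set $\Sigma=(\hat G\times\hat G)\ol P$ is closed, because $\ol P$ is stable under the parabolic subgroup $\hat P_\xi\times\hat P_\xi$. It is irreducible, of codimension $e=\codim_G\hat GP_\xi\hat G$. It meets $O$, since the closure of the image of $T$ does. As $\ol G$ is smooth, each component of $\Sigma\cap O$ has codimension at most $e$ in $O$. By \eqref{limitP}, such a component lies in some $S(\xi,w)\times S(\xi,ww_0)$. So $c(\xi,w)+c(\xi,ww_0)\leq e$, and Lemma \ref{dual} gives the first inequality.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{key}
Let $a,b\geq0$ be integers. There is a pair with $c(\xi,w)\leq a$ and $c(-\xi,w)\leq b$ if and only if $a+b\geq\delta$.
\end{thm}

\begin{proof}
Necessity is \eqref{easy}. If $a+b\geq\delta$, Propositions \ref{orth} and \ref{wonder} give a pair with $c(\xi,w)+c(-\xi,w)\leq a+b$. Suppose $c(\xi,w)>a$. By Lemma \ref{moves}, a suitable simple reflection lowers $c(\xi,w)$ by one without increasing the sum. We repeat this until $c(\xi,w)=a$, and then $c(-\xi,w)\leq b$. The case $c(-\xi,w)>b$ is symmetric.
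\end{proof}

\begin{cor}\label{upper}
For $j\geq1$, condition $(E_j)$ implies $\delta\geq j$.
\end{cor}

\begin{proof}
Let $j=2k-1$ and $\delta<j$. Theorem \ref{key} gives a pair with $c(\pm\xi,w)\leq k-1$. By \eqref{Int}, an interior point of $C_k$ would satisfy both $w\lambda(\xi)<0$ and $w\lambda(-\xi)<0$.

Let $j=2k-2\geq2$ and $\delta<j$. Take a pair with $c(\xi,w)\leq k-1$ and $c(-\xi,w)\leq k-2$. If $\lambda\in C_k$ is ample, then $w\lambda(\xi)=0$. A strictly dominant weight is negative on every nonzero antidominant coweight, so $w\alpha(\xi)>0$ for some simple root $\alpha$. By Lemma \ref{moves} we have $c(-\xi,ws_\alpha)\leq k-1$, whence $ws_\alpha\lambda(\xi)\geq0$. But $ws_\alpha\lambda(\xi)=-\lambda(\alpha^\vee)\,w\alpha(\xi)<0$.
\end{proof}

\section{Proper actions}

A morphism of complex varieties is proper if and only if it is proper in the classical topology. We may therefore test properness of an action by sequences.

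\begin{lemma}\label{limits}
Suppose that $y_n\to y$ and $g_ny_n\to y'$ in $X$, where $g_n\in\hat G$ has no convergent subsequence. Then there is a pair with $y\in S(\xi,w)$ and $y'\in S(-\xi,w)$.
\end{lemma}

\begin{proof}
We use the Cartan decomposition $\hat G=\hat K\exp(\hat\Gamma_\R)\hat K$. After passing to a subsequence and moving the points by $\hat K$, we may assume that $g_n=\exp(-h_n)$ with $h_n\in\hat\Gamma_\R$, $|h_n|\to\infty$ and $h_n/|h_n|\to h$. Choose $\xi\in\hat\Gamma$ on which every root of $G$ has the same sign as on $h$. Then $\xi\neq0$, and $\beta(h_n)\to-\infty$ for every root $\beta$ of $R_{-\xi}$.

Write $y'=uz$ with $u\in R_{-\xi}$ and $z\in L_\xi x_w$, for a suitable $w$. The map $R_{-\xi}\times P_\xi\to X$, $(u',p)\mapsto u'pz$, is open. So for large $n$ we can write $g_ny_n=u_np_nz$ with $u_n\in R_{-\xi}$, $p_n\in P_\xi$ and $u_n\to u$. Then
$$
y_n=(g_n^{-1}u_ng_n)\,(g_n^{-1}p_nz).
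$$
The first factor tends to $1$, and the second lies in $P_\xi x_w$. Hence $y\in\ol{P_\xi x_w}$, while $y'\in P_{-\xi}x_w$.
\end{proof}

\begin{proof}[Proof of Theorem III]
Suppose $\delta\geq2k-1$, and put
$$
U=X\setminus\bigcup_{c(\xi,w)\geq k}S(\xi,w).
$$
This is a $\hat G$-stable open set with complement of codimension at least $k$. If the action on $U$ were not proper, Lemma \ref{limits} would give a pair such that both $S(\xi,w)$ and $S(-\xi,w)$ meet $U$. Then $c(\xi,w)+c(-\xi,w)\leq2k-2$, contradicting \eqref{easy}.

Now suppose $\delta\leq2k-2$, and let $U$ be any $\hat G$-stable open set with complement of codimension at least $k$. By Theorem \ref{key} there is a pair with $c(\pm\xi,w)<k$, so $U$ meets both orbits $P_{\pm\xi}x_w$. For a general point $(u^+,u^-,z)$ of the irreducible variety $R_\xi\times R_{-\xi}\times L_\xi x_w$, we therefore have $u^+z\in U$ and $u^-z\in U$. Put $y(t)=u^+\xi(t)^{-1}u^-\xi(t)z$. As $t\to0$,
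$$
y(t)\to u^+z,\qquad\xi(t)y(t)=\xi(t)u^+\xi(t)^{-1}u^-z\to u^-z .
$$
Since $\xi(t)$ leaves every compact set, the action on $U$ is not proper.
\end{proof}

\section{The ample and the movable cone}\label{SectConv}

In this section we complete the proof of Theorem II.

\subsection{Semi-invariants}

Our constructions produce sections which are invariant only up to a character of $\hat G$. The next lemma removes the character.

\begin{lemma}\label{semi}
Let $\lambda\in\Lambda^+$, let $\chi$ be a character of $\hat G$, and let $k\geq1$. Suppose that for every pair with $c(\xi,w)<k$ there is $f\in V_\lambda^*$, of $\hat G$-weight $\chi$, which is not identically zero on $P_\xi x_w$. Then $\lambda+\lambda^*\in C_k$.

If moreover $\lambda$ is ample and each $f$ can be chosen to vanish on $L_\xi x_w$, then $\lambda+\lambda^*\in{\rm Int}\,C_k$.
\end{lemma}

\begin{proof}
Let $v\in V_\lambda$ be a nonzero vector of weight $w\lambda$, and choose $p\in P_\xi$ with $f(pv)\neq0$. Then
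$$
f(\xi(t)p\xi(t)^{-1}v)=t^{-w\lambda(\xi)-\chi(\xi)}f(pv).
$$
As $t\to0$, the left side tends to $f(p_0v)$ for some $p_0\in L_\xi$. Hence $w\lambda(\xi)+\chi(\xi)\leq0$, and the inequality is strict if $f$ vanishes on $L_\xi x_w$. By Lemma \ref{dual} the same applies to $(-\xi,ww_0)$, and gives $w\lambda^*(\xi)-\chi(\xi)\leq0$. Adding the two inequalities proves the lemma.
\end{proof}

\subsection{The converse for $j\leq3$}

\begin{prop}\label{odd}
Let $k\in\{1,2\}$. If $\delta\geq2k-1$, then $C_k$ has nonempty interior.
\end{prop}

\begin{proof}
Take $U$ as in Theorem III. A proper action of a reductive group has a geometric quotient which is a separated algebraic space of finite type, and the quotient morphism is affine; see Koll\'ar, \cite[Theorems 1.5 and 3.12]{Kol}. Let $q:U\to Q$ be this quotient. The space $Q$ is irreducible and normal.

By Chow's lemma, \cite{Knu}, there is a proper birational morphism from a quasi-projective variety onto $Q$. By Zariski's main theorem, it is an isomorphism over an open subspace $Q^0$ whose complement has codimension at least two. Thus $Q^0$ is quasi-projective. All fibres of $q$ have dimension $\dim\hat G$, and $k\leq2$. Hence the complement of $q^{-1}(Q^0)$ in $X$ has codimension at least $k$.

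Consequently $q^{-1}(Q^0)$ meets each of the finitely many orbits $P_\xi x_w$ with $c(\xi,w)<k$. Choose one point in each intersection, and an affine open set $Q^1\subset Q^0$ containing the images of these points. Then $U^1=q^{-1}(Q^1)$ is affine and $\hat G$-stable, so its complement in $X$ is a $\hat G$-stable divisor. Let $f\in H^0(X,\mc L_\lambda)$ be an equation of this divisor. It is a $\hat G$-semi-invariant.

The weight $\lambda$ is strictly dominant. Indeed, if $\lambda(\alpha^\vee)=0$, the affine variety $U^1$ would be a union of fibres of $\pi_\alpha$. Moreover, stabilizers on $U^1$ are finite, so $f$ vanishes on all the sets $L_\xi x_w$, which consist of $\xi$-fixed points. Lemma \ref{semi} gives $\lambda+\lambda^*\in{\rm Int}\,C_k$.
\end{proof}

\begin{prop}\label{two}
If $\delta\geq2$, then $C_2$ contains an ample class.
\end{prop}

\begin{proof}
By Proposition \ref{odd} with $k=1$, some $\lambda_0\in\Lambda^{++}$ has stable points. After replacing $\lambda_0$ by a multiple, the space $E=H^0(X,\mc L_{\lambda_0})^{\hat G}$ generates the ring of invariants. It defines a morphism $\phi:X^{ss}(\lambda_0)\to\mP(E^*)$, whose fibre through a stable point is the orbit of that point.

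Write $E=f_0E'$, where $f_0$ is an equation of the fixed divisor of $E$ and $E'\subset H^0(X,\mc L_\lambda)$, $\lambda\in\Lambda^+$. The fixed divisor is $\hat G$-stable, so $E'$ consists of semi-invariants of one weight. Its base locus is $\hat G$-stable and has codimension at least two. By Lemma \ref{semi}, $\lambda+\lambda^*\in C_2$. It remains to show that $\lambda$ is strictly dominant.

Suppose $\lambda(\alpha^\vee)=0$ for a simple root $\alpha$. Choose a stable point $x$ lying in no $S(\xi,w)$ with $c(\xi,w)\geq1$, such that the fibre $F$ of $\pi_\alpha$ through $x$ meets no $S(\xi,w)$ with $c(\xi,w)\geq2$. A general point has these properties. The bundle $\mc L_\lambda$ is trivial on $F$, so $\phi$ is constant on $F\cap X^{ss}(\lambda_0)$. Hence $F\subset\ol{\hat Gx}$.

The orbit $\hat Gx$ is affine, so there is a point $y\in F\setminus\hat Gx$. Write $y=\lim g_nx$. The sequence $g_n$ has no convergent subsequence, and Lemma \ref{limits} gives a pair with $x\in S(\xi,w)$ and $y\in S(-\xi,w)$. By the choice of $x$, we have $c(\xi,w)=0$ and $c(-\xi,w)\leq1$. This contradicts \eqref{easy}.
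\end{proof}

For $j=0$ we use the following theorem of Knop, \cite{Kn}, and Panyushev, \cite{Pa}; see also \cite[\S\S8--9]{Tim}. Let $\mc M$ be the monoid of all $\lambda\in\Lambda^+$ with $V_\lambda^{\hat G}\neq0$. Let $L\supset T$ be the Levi subgroup whose roots are those orthogonal to $\mc M$. Then the stabilizer in $\hat G$ of a general point of $\mk m$ is conjugate in $G$ to a subgroup lying between $[L,L]$ and $L$.

\begin{proof}[Proof of Theorem II, parts (i) and (ii)]
Condition $(E_0)$ says that $\mc M$ contains a strictly dominant weight, that is, $L=T$. By the theorem just quoted and Proposition \ref{orth}(ii), this is equivalent to $\delta\geq0$. The remaining assertions are Corollary \ref{upper} and Propositions \ref{odd} and \ref{two}.
\end{proof}

\subsection{Failure of the converse for $j\geq4$}

The following three examples prove Theorem II(iii). The cone $C_k$ is convex and stable under $\lambda\mapsto\lambda^*$. It is also stable under permutations of factors of $G$ in which $\hat G$ is embedded in the same way. In testing $(E_j)$ we may thus average over these symmetries.

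\begin{example}
Embed $\hat G=SL_2$ in $G=SL_3^{\times a}\times SL_2^{\times b}$, as a root subgroup in each $SL_3$ and identically in each $SL_2$. Let $\xi$ be its coroot. Then $\delta=3a+b-2$.

No proper parabolic subgroup containing $P_\xi$ contains $\hat G$, since its nilradical would be a nonzero $\hat G$-module with only positive weights. So $\ol{P_\xi x_w}$ is not $\hat G$-stable unless it equals $X$. Hence an orbit $P_\xi x_w$ of codimension $k\geq1$ has $c(\xi,w)=k-1$.

After averaging, $\lambda$ equals $t\rho$ on each $SL_3$ and $u\rho$ on each $SL_2$, with $t,u>0$. A factor $SL_3$ contributes $-2t,-t,t,2t$ to $w\lambda(\xi)$, according as the orbit has codimension $0,1,2,3$ in that factor. A factor $SL_2$ contributes $-u$ or $u$, for codimension $0$ or $1$.

Let $j=2k-2\geq4$, and take $a=1$, $b=2k-3$, so that $\delta=j$. The orbits of codimension $k$ give the four values $\pm(2t-3u)$ and $\pm(t-u)$. These cannot all be nonpositive, so $(E_j)$ fails.

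Let $j=2k-1\geq7$, and take $a=3$, $b=2k-8$, so that $\delta=j$. Consider an orbit with codimensions $2,2,0$ in the factors $SL_3$, and codimension $1$ in half of the factors $SL_2$. It has codimension $k$ and gives the value $0$. By \eqref{Int}, $(E_j)$ fails.
\end{example}

\begin{example}
For $j=5$ take the diagonal embedding $G_2\subset G_2^{\times3}$, which has $\delta=5$. Let $\xi$ be a fundamental coweight and $\lambda=(\mu,\mu,\mu)$, with $\mu$ strictly dominant. The Weyl group orbit of $\xi$ is a regular hexagon. So the orbits of codimension $0,1,\dots,5$ in one factor contribute
$$
-t-u,\quad-t,\quad-u,\quad u,\quad t,\quad t+u
$$
for some $t>u>0$. The pair with codimensions $(0,3,2)$ has $c=0$, by Poincar\'e duality on $\hat G/\hat P_\xi$. Two simple reflections lead to the codimensions $(0,3,4)$. This pair has $c\leq2$ and gives the value $0$. Hence $C_3$ has empty interior.
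\end{example}

\begin{example}
Let $A$ be an integer $d\times n$ matrix with $n>2^d$ and all maximal minors nonzero, for instance a Vandermonde matrix. Let $\hat G\subset SL_2^{\times n}$ be the subtorus with $\hat\Gamma=\Z^n\cap\ker A$. Here $r_\xi$ is the number of nonzero coordinates of $\xi$, so $\delta=d+1$. An ample class $\lambda=(\lambda_1,\dots,\lambda_n)$ lies in $C_3$ only if
$$
\lambda_i|\xi_i|+\lambda_{i'}|\xi_{i'}|\leq\sum_{e\neq i,i'}\lambda_e|\xi_e|\qquad(\xi\in\ker A,\ i\neq i').
$$
We exclude this by a packing argument like that of Linial and Novik for neighbourly polytopes, \cite{LN}. Let $b_i$ be the $i$-th column of $A$ divided by $\lambda_i$. Give $\R^d$ the norm $\|y\|=\min\{\sum|z_e|:\sum z_eb_e=y\}$. If $\sum z_eb_e=b_i-b_{i'}$, the inequality above yields
$$
|1-z_i|+|1+z_{i'}|\leq\sum_{e\neq i,i'}|z_e|,
$$
so $\sum|z_e|\geq2$. Thus $\|b_i\|\leq1$ and $\|b_i-b_{i'}\|\geq2$. The open unit balls around the $b_i$ are then disjoint and lie in the ball of radius $2$. Comparing volumes gives $n\leq2^d$, a contradiction. So $(E_4)$ fails, for every value of $d$.
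\end{example}

\section{Diagonal embeddings}

We begin with an estimate valid for all embeddings. It extends to positive codimension the filtration argument of Belkale and Kumar, \cite{BK}.

\begin{lemma}\label{filt}
For every pair $(\xi,w)$ and every $t>0$,
$$
\#\{\beta\in w\Delta^+:\beta(\xi)\geq t\}\leq\dim\hat{\mk g}_{\xi\geq t}+c(\xi,w).
$$
\end{lemma}

\begin{proof}
Let $\mk b_x$ denote the isotropy algebra of $x\in X$ in $\mk g$. Apply generic smoothness to the action map $\hat G\times P_\xi x_w\to X$. We obtain $x\in P_\xi x_w$ such that $\hat{\mk g}+\mk p_\xi+\mk b_x$ has codimension $c(\xi,w)$ in $\mk g$. The subspace $\mk f=\mk g_{\xi>-t}$ contains $\mk p_\xi$, so
$$
\dim\mk g/(\mk f+\mk b_x)\leq\dim\hat{\mk g}/(\hat{\mk g}\cap\mk f)+c(\xi,w).
$$
Since $\mk f$ is $P_\xi$-stable, we may replace $x$ by $x_w$ on the left. This gives the assertion.
\end{proof}

From now on $\hat G$ is simple and $G=\hat G^{\times s}$, so that $\delta=(s-2)m$. The values of $m$ are as follows, with $n\geq4$ in type $D_n$.
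$$
\begin{array}{c|cccccccc}
\hat G&A_n&B_n,\,C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
m&n&2n-1&2n-2&16&27&57&15&5
\end{array}
$$
The numbers $c(\xi,w)$ and $w\lambda(\xi)$ do not change when the Weyl group $\hat W$ of $\hat G$ acts on both $\xi$ and $w$. Hence the cones $C_k$ and their interiors are defined by the pairs in which $\xi$ is a positive multiple of a fundamental coweight. We rescale $\xi$ to be that coweight.

\subsection{The types in which the bound is attained}

\begin{proof}[Proof of Theorem IV(i)]
By Theorem II, we may assume $s\geq3$, and we only have to prove $(E_j)$ for $j\leq\delta$.

Types $B_n$ and $C_n$ have the same Weyl group, acting on the same real vector space. Their divided difference operators differ by positive scalars, and hence so do their Schubert classes, cf. \cite{BGG}. The same products of Schubert classes therefore vanish in both types. By Theorem I the cones $C_k$ are the same, and we may leave out type $C_n$.

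In the remaining types we prove the following, for $\xi$ a fundamental coweight and $d=c(\xi,w)$:
\begin{equation}\label{goal}
2d\leq\delta\ \Longrightarrow\ w\rho(\xi)\leq0,\qquad\qquad2d<\delta\ \Longrightarrow\ w\rho(\xi)<0 .
\end{equation}
This gives $\rho\in C_k$ for $2k-2\leq\delta$, and $\rho\in{\rm Int}\,C_k$ for $2k-1\leq\delta$, as required.

For $i\geq1$, let $n_i$ be the number of roots of $\hat G$ with value $i$ on $\xi$. Let $a_i\leq sn_i$ be the number of roots in $w\Delta^+$ with value $i$. Put $N_t=\sum_{i\geq t}n_i$ and $M=\sum in_i=\sum_{t\geq1}N_t$. Then
$$
w\rho(\xi)=\sum ia_i-\tfrac s2M .
$$
By Lemma \ref{filt}, $\sum_{i\geq t}a_i\leq N_t+\min(d,(s-1)N_t)$. Sum over $t$, and use $s-1\leq2(s-2)$. For $2d\leq\delta$ we obtain
$$
w\rho(\xi)\leq\frac{s-2}{2}\Big(\sum_{t\geq1}\min(m,4N_t)-M\Big).
$$
The inequality is strict if $2d<\delta$, as the term $t=1$ shows. So \eqref{goal} holds whenever
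\begin{equation}\label{test}
\sum_{t\geq1}\min(m,4N_t)\leq M .
\end{equation}

If $N_2=0$, then \eqref{test} is the inequality $m\leq\hat r_\xi$. This settles type $A_n$ and all minuscule coweights.

In types $B_n$ and $D_n$ with $n\geq4$, the other fundamental coweights are $e_1+\dots+e_i$, with $2\leq i\leq n$ and $2\leq i\leq n-2$ respectively. They have $N_3=0$ and $N_2=\binom i2$, while $M=i(2n-i)$ and $M=i(2n-1-i)$ respectively. For $i=2$ we have $M\geq m+4$, and for $i\geq3$ we have $M\geq2m$. In both cases \eqref{test} holds.

In types $E_6$ and $E_7$, it holds for the following gradings.
$$
\begin{array}{c|l|c|c}
\hat G&(n_1,n_2,\dots)&\text{left side of \eqref{test}}&M\\\hline
E_6&(20,1)&20&22\\
E_6&(18,9,2)&40&42\\
E_7&(32,1)&31&34\\
E_7&(30,15,2)&62&66\\
E_7&(30,15,5)&74&75\\
E_7&(24,18,8,3)&93&96
\end{array}
$$

Five gradings remain, all with $N_3=0$; they are listed below. Let $\mc T$ be the set of unordered pairs of roots of $\hat G$ of value $1$ whose sum is a root. Each root of value $2$ is the sum of $\#\mc T/n_2$ such pairs, and each root of value $1$ belongs to $2\#\mc T/n_1$ of them. In type $B_3$ this is seen by inspection. In types $E_6$ and $E_7$ it holds because the stabilizer of $\xi$ in $\hat W$ is transitive on the roots of each positive value, cf. \cite{ABS}.

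If the sum of two roots lies in $w\Delta^+$, so does one of the summands. Counting in each of the $s$ factors gives $a_2/n_2\leq2a_1/n_1$. Put $\theta=(n_1+4n_2)/(n_1+2n_2)$. Then Lemma \ref{filt} yields
\begin{equation}\label{theta}
a_1+2a_2\leq\theta(a_1+a_2)\leq\theta(n_1+n_2+d).
\end{equation}
The resulting upper bound for $w\rho(\xi)$ is strictly increasing in $d$. Its value at $d=\delta/2$ is given in the last column.
$$
\begin{array}{c|c|c|c}
\hat G&(n_1,n_2)&\theta&\theta(n_1+n_2+\delta/2)-sM/2\\\hline
E_6&(20,5)&4/3&(36-13s)/3\\
E_7&(35,7)&9/7&(135-50s)/7\\
E_7&(32,10)&18/13&(270-95s)/13\\
B_3&(6,1)&5/4&(20-7s)/8\\
B_3&(3,3)&5/3&(5-s)/3
\end{array}
$$
This proves \eqref{goal}, except in the last row for $s=3,4$. There we use that the left side of \eqref{theta} is an integer, so that $w\rho(\xi)\leq\lfloor5(6+d)/3\rfloor-9s/2$. For $s=3$ and $d\leq2$ this is negative. For $s=4$ it is negative when $d\leq4$, and zero when $d=5=\delta/2$. Thus \eqref{goal} holds in all cases.
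\end{proof}

\subsection{The four remaining types}

\begin{proof}[Proof of Theorem IV(ii)]
Here $s=6$ and $\delta=4m$. Suppose that $C_{2m+1}$ contains an ample class. After averaging, it has the form $\lambda=(\mu,\dots,\mu)$. Let $\xi$ satisfy $\hat r_\xi=m$. In all four types the longest element of $\hat W$ is $-1$.

Let $u,v\in\hat W$, and let $\alpha,\beta$ be simple roots of $\hat G$ with $u\alpha(\xi)>0$ and $v\beta(\xi)>0$. Consider
$$
w=(1,\,-1,\,u,\,-us_\alpha,\,vs_\beta,\,-v)\in W .
$$
By \eqref{codimP}, the codimensions of $P_\xi x_w$ in the last four factors add up to $(m+1)+(m-1)=2m$. So $2m$ simple reflections turn the orbits in these factors into open ones. The resulting pair has $c=0$, because the first two factors contain a pair of opposite flags. By Lemma \ref{moves} we have $c(\xi,w)\leq2m$, and therefore
$$
0\geq w\lambda(\xi)=\mu(\alpha^\vee)\,u\alpha(\xi)-\mu(\beta^\vee)\,v\beta(\xi).
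$$
Exchanging $(u,\alpha)$ and $(v,\beta)$ gives equality. Hence the number $\mu(\alpha^\vee)\gamma(\xi)$ is the same for all simple roots $\alpha$ and all roots $\gamma$ of the same length as $\alpha$ with $\gamma(\xi)>0$.

In types $G_2$, $F_4$ and $E_8$, the coroot $\xi$ of the highest root has $\hat r_\xi=m$. It takes both values $1$ and $2$ on long roots, a contradiction. In type $B_2$, both $e_1$ and $e_1+e_2$ have $\hat r_\xi=3=m$. The first forces $\mu$ to take equal values on the two simple coroots, and the second forces these values to differ by a factor of $2$. This is again a contradiction.
\end{proof}

\end{document}
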